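# Mapping spaces and homology isomorphisms without Goodwillie calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuhn used Goodwillie calculus to prove that, under suitable conditions on $K$ and $X$, the functor $\mathrm{Map}(K,X)$ sends an $E_*$-isomorphism in either variable to an $E_*$-monomorphism. We give a direct proof of the full theorem. The Taylor tower, the classification of its layers and its convergence theorem are replaced by a Mayer–Vietoris argument for a finite cover by unions of balls.

## 1. Introduction

We work with compactly generated based spaces, and $\mathrm{Map}$ denotes the space of based maps. Let $E_*$ be the homology theory of an arbitrary spectrum $E$.

Let $K$ be homotopy equivalent to a finite complex. We use Kuhn's four invariants.

- $d(K)$ is the least dimension of a complex equivalent to $K$.
- $e(K)$ is the least $n$ such that $K\simeq M'/A'$, where $M'$ is a parallelizable $n$-manifold and $A'$ is a subcomplex of a smooth triangulation.
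- $c(X)$ is the connectivity of $X$.
- $s(X)\ge n$ means that $X$ is equivalent to an $n$-fold suspension.

**Theorem 1** (Kuhn [K2, Theorem 1.1]). *Suppose $e(K)\le s(X)$ and $d(K)\le c(X)$.*

1. *If $f:X\to Y$ is an $E_*$-isomorphism, then $\mathrm{Map}(K,X)\to \mathrm{Map}(K,Y)$ is $E_*$-monic.*
2. *If $g:L\to K$ is an $E_*$-isomorphism of finite complexes, then $\mathrm{Map}(K,X)\to \mathrm{Map}(L,X)$ is $E_*$-monic.*

### Previous work

Kuhn proved an analogue for infinite loop spaces in [K1]. The only proof of Theorem 1 that I know is the one in [K2]. It uses the McDuff–Bödigheimer configuration space model, Bousfield localization for part (2), and four results of Goodwillie calculus:

- the existence and formal properties of the Taylor tower [G3];
- the classification of finitary homogeneous functors [G3, Theorems 3.5 and 6.1];
- the determination of polynomial functors by their values on suspensions [G3, Corollary 3.8];
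- the convergence of the tower of $\Sigma^\infty\mathrm{Map}(K,-)$ [G2, Example 4.5].

Kuhn also notes that Arone's model of this tower [Ar] gives another proof of part (2) when $E$ is a ring spectrum.

### What is new

The proof below uses none of these four results, and no tower or convergence theorem in their place. Its core is Theorem 2, proved in §3. The configuration space model is quoted only afterwards, to identify the source of the map in that theorem.

The idea is as follows. A nonzero homology class of a configuration space is detected by looking at $r$ particles at a time, for some $r$. Cover the manifold by finitely many disjoint unions of balls, so that any $r$ points lie in one member. Mayer–Vietoris shows that the class survives restriction to this cover. On each intersection of members, $\mathrm{Map}(-,f)$ is a finite power of $f$, and so is an $E_*$-isomorphism.

Covers of this kind come from Weiss's manifold calculus [W]. The formula in Step 3 is the classical James–Hopf, or power set, map [CMT, Bö]. Restricting maps to finite subsets goes back to Anderson [An] and underlies Arone's model. A related comparison of Goodwillie and Weiss towers is due to Ayala and Francis [AF]. The instances of these ideas that we need are proved here.

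## 2. Configuration spaces and scanning

### Labelled configurations

Write $\mathrm{Conf}_l(W)$ for the space of $l$ distinct ordered points in a manifold $W$. For an open set $U\subset W$ and a based CW complex $T$, put
$$C(U;T)=\Big(\coprod_{l\ge0}\mathrm{Conf}_l(W)\times_{\Sigma_l}T^l\Big)\Big/\sim ,$$
where a particle is deleted if it lies outside $U$ or its label is the basepoint. This space is usually written $C(W,W-U;T)$. It depends only on the pair $(\overline U,U)$, and it turns finite unions of sets with disjoint closures into products.

A homeomorphism of $W$ carrying $W-U$ into $W-U'$ induces a map $C(U;T)\to C(U';T)$. In particular, there are restriction maps for $U'\subset U$.

Let $B^m\subset\mathbb R^m$ be the open unit ball, and let $S^m=\mathbb R^m\cup\{\infty\}$. The following standard fact is proved by expanding radially until at most one particle remains [Mc, Bö].

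**Fact A.** *The natural map $j:\Sigma^mT\to C(B^m;T)$, sending $(v,t)$ to one particle at $v$ with label $t$, is a homotopy equivalence.*

### The setting

Until §4, fix a based CW complex $Z$ and a compact parallelizable smooth $n$-manifold $M$, with $n\ge1$. Suppose $\partial M=\partial_0\sqcup\partial_1$, where each part is a possibly empty union of components. Put
$$X=C(B^n;Z)\simeq\Sigma^nZ.$$
Attach a collar to $M$ and define
$$W=M\cup\big(\partial M\times[0,\infty)\big),\qquad A=\partial_0\times(0,\infty),\qquad V=W-\big(\partial_1\times[0,\infty)\big).$$

Give $W$ a Riemannian metric that is a product on a bicollar $\partial M\times(-1,\infty)$, and choose an orthonormal framing. Fix $0<\varepsilon<1/8$ so that all balls of radius at most $4\varepsilon$ are geodesically convex normal neighbourhoods of their centres.

For open $U\subset V$, define $C_U$ in the same way as $C(U;Z)$, but using only particles in $M$. It is the closed subspace of $C(U;Z)$ in which no particle lies in $A$. Thus $C_V$ is the usual space $C(M,\partial_1;Z)$.

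### The scanning map

Let $\widehat U$ be the space of open balls with centre $p\in U$ and radius $0<t<\min(\varepsilon,\mathrm{dist}(p,W-U))$. Then $\widehat U\cong U\times(0,1)$.

Let $K_U$ be the mapping cone of $\widehat{U\cap A}\to\widehat U$, based at the cone point. If $U\cap A$ is empty, this means $\widehat U_+$. Note that $K_V\simeq M/\partial_0$, with the convention $M/\emptyset=M_+$.

The framing and the exponential map identify each ball $b\in\widehat U$ with $B^n$, and hence $C(b;Z)$ with $X$. Define
$$\sigma_U:C_U\to\mathrm{Map}(K_U,X),\qquad \sigma_U(\xi)(b)=\xi|_b ,$$
with $\sigma_U(\xi)$ sending the cone to the basepoint. This makes sense because balls in $A$ contain no particles. The maps $\sigma_U$ commute strictly with restriction to smaller open sets.

**Fact B** (McDuff [Mc], Bödigheimer [Bö, Proposition 2]; see also [MT, §3]). *If $Z$ is connected, or if $\partial_1$ meets every component of $M$, then the scanning map*
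$$\sigma_V:C(M,\partial_1;Z)\to\mathrm{Map}(K_V,X)\simeq\mathrm{Map}(M/\partial_0,\Sigma^nZ)$$
*is a weak equivalence.*

The usual formulation chooses one small radius at each point. Allowing all small radii does not change the map up to homotopy.

The next theorem has no connectivity hypothesis, and its proof does not use Fact B. We write $f_\#$ for composition with $f$.

**Theorem 2.** *If $f:X\to Y$ is an $E_*$-isomorphism, then $f_\#\sigma_V:C_V\to\mathrm{Map}(K_V,Y)$ is $E_*$-monic.*

## 3. Proof of Theorem 2

Call a nonempty convex open subset of $W$ of diameter at most $2\varepsilon$ a *patch*. Call an open set *simple* if it is a finite, possibly empty, union of patches with disjoint closures.

The intersection of a patch with another patch, with $A$, or with $V$ is a patch or is empty. For $A$ and $V$, this holds because the collar coordinate is affine along geodesics. Hence intersections of simple sets with one another or with $V$ are simple.

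**Lemma 3.** *If $U\subset V$ is simple, then $f_\#\sigma_U:C_U\to\mathrm{Map}(K_U,Y)$ is an $E_*$-isomorphism.*

*Proof.* First let $U$ be a patch. Choose $b\in\widehat U$, taking $b\subset A$ if $U$ meets $A$, and let $p$ be its centre. Choose an isotopy $\phi_t$ of $W$, supported within $4\varepsilon$ of $p$, that moves points radially away from $p$ and has $\phi_0=\mathrm{id}$ and $\phi_1(b)\supset U$. Each of $b$, $U$ and $U\cap A$ is empty or star-shaped about $p$, so no point enters any of them during the isotopy.

If $U$ meets $A$, then $b$ contains no particles, so $\phi_t$ contracts $C_U$. The space $K_U$ is also contractible, being the cone of a map between contractible spaces.

If $U$ misses $A$, then $K_U=\widehat U_+\simeq S^0$, so evaluation at $b$ is an equivalence $\mathrm{Map}(K_U,X)\to X$. Its composite with $\sigma_U$ is the restriction $C(U;Z)\to C(b;Z)$. This has a homotopy inverse induced by $\phi_1$, with both homotopies induced by $\phi_t$.

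For a general simple set $U$, the space $C_U$ is the product over the patches, and $K_U$ is the wedge. So $\sigma_U$ is a homotopy equivalence, and $f_\#$ is equivalent to a finite power $f^l:X^l\to Y^l$. This is an $E_*$-isomorphism: change one factor at a time, using $E\wedge(X\times T)_+\simeq E\wedge X_+\wedge T_+$. ∎

Now let $0\ne x\in\widetilde E_*(C_V)$. We must show that $(f_\#\sigma_V)_*x\ne0$.

Let $F_r\subset C_V$ consist of the configurations with at most $r$ particles. It is obtained from $F_{r-1}$ by attaching $\mathrm{Conf}_r(M)\times_{\Sigma_r}Z^r$ along the subcomplex where some particle lies in $\partial_1$ or has trivial label. Thus the inclusions are cofibrations, and $\widetilde E_*(C_V)=\operatorname{colim}\widetilde E_*(F_r)$.

Take the least $r\ge1$ such that $x$ comes from a class $y\in\widetilde E_*(F_r)$. Let
$$q:F_r\to D:=F_r/F_{r-1}$$
be the quotient map. By exactness and the minimality of $r$,
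$$q_*y\ne0. \tag{1}$$

### Step 1. A finite cover

Triangulate $M$. Given $(m_1,\dots,m_r)\in M^r$, choose a simple set $O\subset W$ containing these points; a union of tiny balls will do. Then choose a compact subpolyhedron $Q\subset M$ that contains $M-O$ and none of the points. For example, take the simplices of a fine subdivision that meet $M-O$.

The open sets $(M-Q)^r$ cover the compact space $M^r$. So finitely many of these pairs, $(O_1,Q_1),\dots,(O_k,Q_k)$, satisfy
$$\text{every set of $r$ points of $M$ misses some }Q_i. \tag{2}$$
For $S\subset\{1,\dots,k\}$, put
$$U_S=V\cap\bigcap_{i\in S}O_i .$$
Then $U_\emptyset=V$, and every other $U_S$ is simple.

For a cubical diagram $S\mapsto G_S$ of based spaces, put
$$\Lambda(G_\bullet)=\pi_*\operatorname*{holim}_{S\ne\emptyset}\,(E\wedge G_S),$$
using the derived smash product. There is a natural map $\widetilde E_*(G_\emptyset)\to\Lambda(G_\bullet)$, compatible with suspension. A map of cubes that is an $E_*$-isomorphism for every $S\ne\emptyset$ induces an isomorphism on $\Lambda$. Lemma 3 therefore gives
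$$\Lambda(C_{U_\bullet})\xrightarrow{\ \cong\ }\Lambda\big(\mathrm{Map}(K_{U_\bullet},Y)\big). \tag{3}$$

### Step 2. Mayer–Vietoris for $r$ particles

Let $J_i\subset D$ consist of the basepoint and the configurations having a particle in $Q_i$. By (2), we have $J_1\cap\dots\cap J_k=*$.

We may take $D$ to be a CW complex with the $J_i$ as subcomplexes. To see this, triangulate the polyhedron $\mathrm{Conf}_r(M)/\Sigma_r$ compatibly with the closed subpolyhedra of configurations meeting $\partial_1,Q_1,\dots,Q_k$. Then lift the simplices and multiply them by the cells of $Z^r$.

Put $J_S=\bigcup_{i\in S}J_i$, with $J_\emptyset=*$, and put $D_S=D/J_S$. We claim that
$$\widetilde E_*(D)\xrightarrow{\ \cong\ }\Lambda(D_\bullet). \tag{4}$$

The fibre of $E\wedge D\to\operatorname{holim}_{S\ne\emptyset}E\wedge D_S$ is the total fibre of the cube. It can be computed by taking fibres in one direction at a time [MV, §5.5]. For $S\subset\{1,\dots,k-1\}$, the cofibre sequences
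$$J_k/(J_k\cap J_S)\to D_S\to D_{S\cup\{k\}}$$
become fibre sequences after smashing with $E$. So taking fibres in direction $k$ gives a cube of the same form, built from $J_k$ and its subcomplexes $J_k\cap J_i$ for $i<k$. After $k$ steps we reach $E\wedge(J_1\cap\dots\cap J_k)\simeq *$. This proves (4).

### Step 3. Listing the $r$-element subsets

By Whitney's embedding theorem, there is a continuous injection $\iota:\mathrm{Conf}_r(M)/\Sigma_r\to B^N$ for some $N$. Define
$$h_S:\Sigma^NC_{U_S}\to C(B^N;D_S),\qquad h_S(v,\xi)=\big\{\,(v+\iota(\eta),[\eta])\ :\ \eta\subset\xi,\ |\eta|=r\,\big\}.$$
Here each $r$-particle subconfiguration $\eta$ contributes one particle, with position $v+\iota(\eta)$ and label the class $[\eta]\in D_S$.

The positions are distinct because $\iota$ is injective, and they all lie outside $B^N$ when $|v|\ge2$. A deleted particle of $\xi$ has trivial label, or lies in $\partial_1$, or lies in $M-O_i\subset Q_i$ for some $i\in S$. In each case, every $\eta$ containing it has $[\eta]=*$. So $h_S$ is well defined and continuous. The formula does not depend on $S$, so $h_\bullet$ is a map of cubes.

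By Fact A, $j:\Sigma^ND_\bullet\to C(B^N;D_\bullet)$ is an equivalence at every vertex. Desuspending $j_*^{-1}h_*$ gives compatible homomorphisms
$$H:\widetilde E_*(C_V)\to\widetilde E_*(D),\qquad H:\Lambda(C_{U_\bullet})\to\Lambda(D_\bullet).$$

A configuration in $F_r$ has at most one subconfiguration $\eta$ of size $r$. Replacing $\iota$ by $t\iota$, for $0\le t\le1$, therefore gives a homotopy from $j\circ\Sigma^Nq$ to the restriction of $h_\emptyset$ to $\Sigma^NF_r$. By (1),
$$H(x)=q_*y\ne0. \tag{5}$$

### Step 4. Conclusion

We have a commutative diagram, whose marked isomorphisms are (3) and (4):
$$\begin{array}{ccccc}
\widetilde E_*(D)&\xleftarrow{\ \ H\ \ }&\widetilde E_*(C_V)&\xrightarrow{\ (f_\#\sigma_V)_*\ }&\widetilde E_*\big(\mathrm{Map}(K_V,Y)\big)\\[4pt]
{\scriptstyle\cong}\big\downarrow&&\big\downarrow&&\big\downarrow\\[4pt]
\Lambda(D_\bullet)&\xleftarrow{\ \ H\ \ }&\Lambda(C_{U_\bullet})&\xrightarrow{\qquad\cong\qquad}&\Lambda\big(\mathrm{Map}(K_{U_\bullet},Y)\big).
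\end{array}$$
By (5) and the left square, $x$ has nonzero image in $\Lambda(C_{U_\bullet})$. By the right square, $(f_\#\sigma_V)_*x\neq0$. This proves Theorem 2. ∎

## 4. Proof of Theorem 1

**Part (1).** We may assume that $K$ is a finite complex. Let $n=e(K)$, and write $K\simeq M'/A'$ and $X\simeq\Sigma^nZ$ with $Z$ a CW complex. If $n=0$, then $\mathrm{Map}(K,f)$ is equivalent to a finite power of $f$. So assume $n\ge1$.

We first put the pair $(M',A')$ in the form used in §2. Choose a finite subcomplex $P\subset M'$ so that the equivalence $K\to M'/A'$ lands in $P/P_0$, where $P_0=P\cap A'$. If $M'$ is compact, simply take $P=M'$.

After attaching an open collar to $M'$, choose smooth regular neighbourhoods $R$ of $P$ and $R_0\subset\operatorname{int}R$ of $P_0$ [H]. These are compact codimension-zero submanifolds that deformation retract to $P$ and $P_0$. Put
$$M=R-\operatorname{int}R_0,\qquad \partial_0=\partial R_0,\qquad\partial_1=\partial R.$$
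Then $M/\partial_0=R/R_0\simeq P/P_0$, and $K$ is a homotopy retract of this space. It therefore suffices to show that $\mathrm{Map}(M/\partial_0,f)$ is $E_*$-monic.

Next we check the hypothesis of Fact B. Suppose $Z$ is disconnected. Then $\widetilde H_n(X)\ne0$, so $d(K)\le c(X)<n$, and $\widetilde H^n(K;\mathbb F_2)=0$. This group surjects onto $\widetilde H^n(P/P_0;\mathbb F_2)$, because $M'/A'$ has no cells above dimension $n$. Hence $H^n(M,\partial_0;\mathbb F_2)=0$. A component of $M$ missing $\partial_1$ would contribute a nonzero top class to this group, so $\partial_1$ meets every component.

Thus $\sigma_V$ is a weak equivalence by Fact B. Theorem 2 says that $f_\#\sigma_V$ is $E_*$-monic. Hence $f_\#$ is $E_*$-monic.

**Part (2).** This deduction is Bousfield's, as recorded in [K2]. By [Bo], there is an $E_*$-isomorphism $X\to X_E$ such that $\mathrm{Map}(-,X_E)$ takes $E_*$-isomorphisms of CW complexes to weak equivalences. In the square
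$$\begin{array}{ccc}
\mathrm{Map}(K,X)&\longrightarrow&\mathrm{Map}(K,X_E)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
\mathrm{Map}(L,X)&\longrightarrow&\mathrm{Map}(L,X_E),
\end{array}$$
the top map is $E_*$-monic by part (1), and the right map is a weak equivalence. So the left map is $E_*$-monic. ∎
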